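\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\FF}{\mathbb F}\newcommand{\Pro}{\mathbb P}
\newcommand{\M}{\mathcal M}\newcommand{\fM}{\mathfrak M}\newcommand{\fg}{\mathfrak g}
\newcommand{\Y}{\mathcal Y}\newcommand{\F}{\mathcal F}\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}\newcommand{\Oc}{\mathcal O}\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Rel}{Rel}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\PGL}{PGL}

\title{The integral Chow ring of $\M_0(X,\beta)$, for $X$ a partial flag variety}
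\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $X$ be a Grassmannian, or any variety of partial flags in a vector space. For every curve class $\beta$, and over every field, we determine the integral Chow ring of the stack of maps of class $\beta$ from smooth rational curves to $X$. If $\beta$ is not divisible by $2$, it is the quotient of a polynomial ring by finitely many coefficients of explicit rational functions. If $\beta$ is divisible by $2$, the polynomial ring is replaced by an explicit subring of a product of two polynomial rings, and there are finitely many further relations.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Results and strategy of proof}
Cavalieri and Fulghesu \cite{CF23} found generators and relations for the integral Chow ring of the stack $\M_0(\Pro^r,d)$ of degree $d$ maps from smooth rational curves to $\Pro^r$. They assume that $d$ is odd, and that the field is algebraically closed of characteristic $0$ or greater than $d$. Here the target is an arbitrary partial flag variety, and nothing is assumed about the degree or the field.

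Fix $0=s_0<s_1<\dots<s_m=n$, and let $X$ be the variety of flags $S_1\subset\dots\subset S_m=k^n$ with $\dim S_i=s_i$. A curve class is a sequence $\beta=(d_1,\dots,d_{m-1})$, where $d_i\ge0$ is the degree of $S_i^\vee$. We call $\beta$ \emph{odd} if some $d_i$ is odd, and \emph{even} otherwise. Put
\[
d_0=d_m=0,\qquad r_i=s_i-s_{i-1},\qquad \delta_i=d_{i-1}+d_i .
\]
For $0<i<m$, let $a_i(u)$ and $b_i(u)$ be monic polynomials of degrees $d_i$ and $d_i+s_i$, whose successive coefficients $a_{i,j},b_{i,j}$ ($j\ge1$) are variables of degree $j$. Set $a_0=b_0=a_m=1$, $b_m=u^n$, and
\[
\kappa_i(u,h)=\frac{b_i(u)\,a_{i-1}(u-h)}{b_{i-1}(u)\,a_i(u-h)}\qquad(1\le i\le m).
\]
Rational functions of $u$ are expanded at $u=\infty$, and $[u^l]$ extracts a coefficient.

\begin{maintheorem}[Prop.~\ref{p:odd}, Prop.~\ref{p:even}, Thm.~\ref{t:odd}, Thm.~\ref{t:even}]
Over any field, and for all $X$ and $\beta$, we have $A^*(\M_0(X,\beta))=\Lambda/I$, with $\Lambda$ and $I$ as follows.

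\smallskip\noindent{\rm(1)} Suppose that $d_{i_0}$ is odd. Then $\Lambda$ is the polynomial ring
\[
\Z[c_1,c_2,a_{i,j},b_{i,j}]\big/\bigl(b_{i_0,1}-a_{i_0,1}-\tfrac{d_{i_0}+1}{2}c_1\bigr),
\]
and $I$ is generated by the following classes, for $1\le i\le m$:
\begin{itemize}
\item $[u^{-e}]\Theta_{i,1}$ and $[u^{-e}]\Theta'_i$, for $1\le e\le\delta_i+s_{i-1}$;
\item $\alpha_{i,q,e}=[u^{-qe}]\Theta_{i,q}$, of degree $q(r_i+e-1)$, for $q$ a prime power and $1\le e\le\delta_i/q$.
\end{itemize}
Writing $c_1=-l_1-l_2$, $c_2=l_1l_2$ and $t=l_2-l_1$, the generating functions are
\begin{align*}
\Theta_{i,q}(u)&=\sum_{j=0}^q\frac{(-1)^j}{q!\,t^q}\binom qj
\prod_{\mu=0}^{j-1}\kappa_i(u+\mu t,l_1)\prod_{\mu=0}^{q-j-1}\kappa_i(u-\mu t,l_2),\\
\Theta'_i(u)&=\frac{l_2\,\kappa_i(u,l_2)-l_1\,\kappa_i(u,l_1)}{t}.
\end{align*}

\noindent{\rm(2)} Suppose that $\beta$ is even. Then $\Lambda$ is the finitely generated ring written out in Proposition~\ref{p:even}, inside the product of a polynomial ring over $\Z$ and one over $\FF_2$. The ideal $I$ has the explicit finite set of generators listed in Theorem~\ref{t:even}.
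\end{maintheorem}

Theorem~\ref{t:pointed} also gives polynomial presentations, for all $\beta$, for one-pointed maps and for the scheme $\mathrm{Mor}_\beta(\Pro^1,X)$. For $X=\Pro^r$, part (1) reduces to a quotient of $\Z[c_1,c_2]$ with relations in the same degrees as in \cite{CF23}. For Grassmannians of $s$-planes with $2s<n$, no prime power $q\le d_1$ can be dropped from part (1). Both facts are proved in Section~\ref{s:ex}.

The proof has three stages. First we regard $[\M_0(X,\beta)/\GL_n]$ as an open substack of the stack of all flags of coherent sheaves on a conic, which has a model in linear algebra. Next we cover the complement by spaces of homomorphisms from a short list of test sheaves. The resulting relations say that certain Chern classes vanish above the rank. Finally we cut these relations down to a finite list and compute them.

\subsection{History and related work}
The rational Chow ring of $\M_0(\Pro^r,d)$ is due to Pandharipande \cite{Pa}. With integer coefficients, the odd degree theorem of \cite{CF23} was followed by the case $d=2$, in characteristic different from $2$ \cite{CF26}.

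For a Grassmannian, Str{\o}mme \cite{St} described the Quot scheme compactifying $\mathrm{Mor}_d(\Pro^1,X)$ by matrices. He obtained generators for its Chow ring, the relations being given implicitly as an annihilator. Braden, Chen and Sottile \cite{BCS} described its torus-equivariant Chow ring. Oprea \cite{Op} found tautological generators, with rational coefficients, for spaces of genus zero maps to the varieties considered here. Motivic classes of spaces of maps to complete flag varieties are studied in \cite{BEMSV}. Larson \cite{La} determined the integral Chow ring of the stack of vector bundles on $\Pro^1$-bundles as a subring of the rational one. We know of no earlier explicit integral presentation of $A^*(\M_0(X,\beta))$ for Grassmannians in general degree.

Several ideas below are borrowed. The linear algebra model is a filtered version of the one in \cite{St,BV,La}. Relations from Chern classes above the rank are modelled on Mumford's relations for moduli of bundles; see \cite{EK}. The use of envelopes, and the reduction to prime powers through the greatest common divisor of binomial coefficients, follow \cite{CF23}. Proposition~\ref{p:even} is analogous to the description of $H^*(BO_n,\Z)$ in \cite{Br}. We do not treat homogeneous spaces of other Lie types, and we do not claim that our lists of relations are minimal.

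\subsection{Notation}
Stacks are quotient stacks of finite type over a field $k$, with the Chow groups of \cite{EG}. We use excision, the projective bundle formula, and invariance under affine bundles. We also use that passing to the frame bundle of a vector bundle divides the Chow ring by its Chern classes. Projective bundles parametrize lines, and $h=c_1(\Oc(1))$.

Write $\M=\M_0(X,\beta)$, and let $\fM=B\PGL_2$ be the stack of smooth genus zero curves. A stack $\mathcal T$ over $\fM$ carries a curve $\pi\colon C\to\mathcal T$, with dualizing sheaf $\omega$ and $\psi=c_1(\omega)$. When $C$ is regarded as a new base we call it $\mathcal T_1$; its curve has a section $\sigma$. Let $\Sym^q\to\mathcal T$ be the space of effective divisors $D\subset C$ of degree $q$. For $K\in K^0(C)$ put $K^{[q]}=\pi_!(K\otimes\Oc_D)\in K^0(\Sym^q)$.

For a $K$-theory class $\xi$ put $c_u(\xi)=\sum_l c_l(\xi)u^{\rk\xi-l}$. The \emph{polar coefficients} of a series are the coefficients of the negative powers of $u$. We often use the following remark.

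\smallskip\noindent(R) If a series becomes a polynomial when multiplied by a monic polynomial of degree $\delta$, then its first $\delta$ polar coefficients generate the ideal of all of them.

\smallskip
For $P\to\mathcal T$ smooth and projective, $\int_P$ denotes push-forward. For $\xi\in K^0(P)$ define the ideal
\[
\Rel(\xi)=\Bigl(\textstyle\int_P\gamma\,c_l(\xi)\ :\ \gamma\in A^*(P),\ l>\rk\xi\Bigr)\subset A^*(\mathcal T).
\]
If $P$ is a projective bundle, $\Rel(\xi)$ is generated by the coordinates of these $c_l(\xi)$ in the basis $1,h,h^2,\dots$.

\section{A presentation of the stack}

We use envelopes in the following form.

\begin{lemma}\label{l:env}
Let $Z\to\mathcal T$ and $Z_\tau\to\mathcal T$ be proper representable morphisms. Suppose that, for every field $L$, each $L$-point of $\mathcal T$ that lifts to $Z$ lifts to some $Z_\tau$. Then the image of $A_*(Z)$ in $A_*(\mathcal T)$ lies in the sum of the images of the $A_*(Z_\tau)$.
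\end{lemma}
\begin{proof}
Replace $\mathcal T$ by an approximating algebraic space. The generic point of a subvariety $V\subset Z$ lifts to some $Z\times_{\mathcal T}Z_\tau$, and the closure $V'$ of the lift is birational to $V$. Thus $[V]$ and the push-forward of $[V']$ to $Z_\tau$ have the same image.
\end{proof}

\subsection{Resolutions}
A vector bundle on $C$ has \emph{type $-1$} if it is a sum of copies of $\Oc(-1)$ on geometric fibers. Let $N\ge0$ be even. A flat family $F$ of coherent sheaves is \emph{$N$-regular} if $F\otimes\omega^{-N/2}$ is globally generated on fibers. By cohomology and base change, $B(F)=\pi_*(F\otimes\omega^{-N/2})$ is then a vector bundle, and there is a functorial exact sequence
\begin{equation}\label{e:res}
0\to\A(F)\xrightarrow{\phi_F}\pi^*B(F)\to F\otimes\omega^{-N/2}\to0 .
\end{equation}
The kernel has no cohomology on fibers, so it has type $-1$. The functors $\A$ and $B$ are exact. Conversely, a fiberwise injective map $\A\to\pi^*B$, with $\A$ of type $-1$, is the resolution of its cokernel.

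Let $\fg=\pi_*\omega^{-1}$ and $J=\ker(\pi^*\fg\to\omega^{-1})$. Then $J$ has rank $2$ and type $-1$, and it is an extension of $\Oc$ by $\omega$. With $w_j=c_j(\fg)$ we have
\[
A^*(\fM)=\Z[w_2,w_3]/(2w_3),\qquad A^*(\fM_1)=\Z[\psi],\qquad \pi^*w_2=-\psi^2,\quad\pi^*w_3=0
\]
in characteristic different from $2$ \cite{Pa2,MV}. In characteristic $2$ one must set $w_3=0$, here and below. Indeed, the anticanonical embedding identifies $\fM$ with the quotient by $\GL_3$ of an open set of ternary quadratic forms (twisted by the determinant), so $w_1,w_2,w_3$ generate $A^*(\fM)$. We have $w_1=0$ because $\det\fg$ is trivial. In characteristic $2$ the trace gives a trivial quotient of $\fg=\mathfrak{pgl}_2$, so $w_3=0$. The class $w_2$ satisfies no relation, because $\pi^*w_2=-\psi^2$.

\subsection{The ring $\Lambda$}
Let $\Y$ be the stack of curves $C$ equipped, for $0<i<m$, with a bundle $\A_i$ of type $-1$ and rank $d_i$, and with a bundle $B_i$ of rank $d_i+s_i$ on the base. Put $\A_0=\A_m=0$, $B_0=0$, $B_m=\Oc^n$, and
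\[
\Lambda=A^*(\Y),\qquad R=A^*(\Y_1),\qquad E_i=\pi^*B_i-\A_i,\qquad K_i=E_i-E_{i-1}.
\]
The resolutions \eqref{e:res} of the globally generated bundles $S_i^\vee$ define a morphism $\M\to\Y$, under which $K_i$ pulls back to $(S_i/S_{i-1})^\vee$.

Write $b_i(u)=c_u(B_i)$. Let $f_i(u)=c_u(\A_i)$, with coefficients $f_{i,j}\in R$. On a pointed curve $\A_i=\pi^*\sigma^*\A_i\otimes\omega(\sigma)$. Hence $\Y_1$ is the product of $\fM_1$ with classifying stacks of general linear groups, and
\[
R=\Z[\psi,f_{i,j},b_{i,j}],\qquad f_i(u)=c_u\bigl(\pi_!E_i(-\sigma)\bigr).
\]

\begin{propos}\label{p:odd}
If $d_{i_0}$ is odd, $\Lambda$ is the ring in part {\rm(1)} of the Main Theorem. Moreover $C=\Pro(V)$ with $c_j(V)=c_j$, and $c_u(K_i)=\kappa_i(u,h)$.
\end{propos}
\begin{proof}
Every object is locally of the form $(\Pro(V),A_i\otimes\Oc(-1),B_i)$. So $\Y=B(\Gamma/\mathbb G_m)$, where $\Gamma=\GL(V)\times\prod\GL(A_i)\times\prod\GL(B_i)$ and $\mathbb G_m$ has weights $1,-1,0$ on $V,A_i,B_i$. The character $\det B_{i_0}\otimes(\det A_{i_0})^{-1}\otimes(\det V)^{-(d_{i_0}+1)/2}$ has weight $-1$, so its kernel maps isomorphically to $\Gamma/\mathbb G_m$. Thus $\Y$ is the corresponding $\mathbb G_m$-torsor over $B\Gamma$. Take $a_i(u)=c_u(A_i)$.
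\end{proof}

For the even case we need more notation. Put
\[
W_i=\pi_!(E_i\otimes J)=\bigl(\pi_*\mathcal Hom(\A_i,J)\bigr)^\vee ,
\]
a vector bundle of rank $2d_i$ on $\Y$. Let $\iota$ be the involution of $R$ with $\iota\psi=-\psi$, $\iota f_i(u)=f_i(u-\psi)$ and $\iota b_{i,j}=b_{i,j}$. Localization at the two fixed points of a pointed curve gives
\[
\partial g:=\pi^*\pi_*g=(\iota g-g)/\psi,\qquad \pi^*c_u(W_i)=f_i(u)f_i(u-\psi).
\]
If all $d_i$ are even, we may pull back to $\fM\times\prod B\GL_{d_i/2}\times\prod B\GL_{d_i+s_i}$ by setting $\A_i=J\otimes\pi^*A'_i$, and then divide by the image of $\pi_*$. Since $\pi_*\Z[\psi]=2A^*(\fM)$, this gives a homomorphism
\[
\Lambda\to\bar R:=\FF_2[w_2,w_3,c_j(A'_i),b_{i,j}].
\]
Here $W_i$ becomes $A'_i\otimes(1+\fg^\vee)$. Put $\wp(u)=u^4+w_2u^2+w_3u$.

\begin{propos}\label{p:even}
If $\beta$ is even, $\Lambda\to R\times\bar R$ is injective. Its image is the subring generated by
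\[
(-\psi^2,w_2),\qquad(0,w_3),\qquad(b_{i,j},b_{i,j}),\qquad(\partial g,0)\quad(g\in R),
\]
and by the coefficients of $\bigl(f_i(u)f_i(u-\psi),\ \prod_x\wp(u+x)\bigr)$, where $x$ runs over the Chern roots of $A'_i$. The ring $\Lambda$ is finitely generated, and $R$ is a finite $\Lambda$-module.
\end{propos}
\begin{proof}
The listed elements are the images of $w_2,w_3,b_{i,j},\pi_*g$ and $c_u(W_i)$. Let $\Pi$ be the polynomial ring $A^*(\fM)[b_{i,j},v_{i,j}]$, mapped to $\Lambda$ by $v_{i,j}\mapsto c_{4j}(W_i)$ for $1\le j\le d_i/2$.

\emph{Step 1: $\Pi$ surjects onto $\Phi(\Y):=\Lambda/\pi_*R$.} We induct on $\sum\rk\A_i$, keeping the $B_i$ fixed; the case of rank zero is clear. Let $d_i\ge2$, and stratify the total space of $W_i^\vee$ by the rank of the map $\A_i\to J$. The zero section has class $v_{i,d_i/2}$. At a field-valued point of rank one, the image is a line bundle of odd degree, so $C$ has a rational point. Over the open stratum, the splittings of $\A_i\to J$ form an affine bundle. This is the stack $\Y''$ obtained by lowering $\rk\A_i$ by $2$, and $R\to A^*(\Y''_1)$ is surjective. By excision and Lemma~\ref{l:env},
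\[
\Phi(\Y)/(v_{i,d_i/2})=\Phi(\Y'').
\]
Since $W_i$ restricts to $W_i''+1+\fg^\vee$, the class $v_{i,j}$ restricts to $v''_{i,j}$ modulo $(w_2,w_3)$. Induction on the degree finishes this step.

\emph{Step 2: $\ker\partial\subset\pi^*\Lambda$.} Note that $\partial^2=0$ and $\partial(\psi g)=-2g-\psi\partial g$. On $R/(2,\psi)$, the operator $\partial$ induces the derivation sending $f_{i,2j}$ to $f_{i,2j-1}$ and killing the other generators. Its homology is $\FF_2[f_{i,2j}^2,b_{i,j}]$, and $\pi^*v_{i,j}\equiv f_{i,2j}^2$. Since $\partial$ is $\psi$-linear modulo $2$, induction on the degree shows that any $g$ with $\partial g\in2R$ has the form
\[
g=g_0+\psi g_1+\partial g_2+2g_3,\qquad g_0,g_1\in\pi^*\Pi .
\]
If $\partial g=0$, then $g_1=\partial g_3$. Hence $g=g_0+\partial(g_2-\psi g_3)\in\pi^*\Lambda$.

\emph{Step 3: injectivity.} Modulo $(w_2,w_3)$, the image of $v_{i,j}$ in $\bar R$ is $c_j(A_i')^4$. So $\Pi/2\to\bar R$ is a finite map between polynomial rings of equal dimension, and is injective. By Step 1 and $2=-\pi_*\psi$, an element of $\Lambda$ that vanishes in $\bar R$ has the form $\pi_*g$. If it also vanishes in $R$, then $g\in\pi^*\Lambda$ by Step 2, and so $\pi_*g=0$.

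Finally, the roots of $f_i$ are integral over the coefficients of $f_i(u)f_i(u-\psi)$. So $R$ is finite over the subring generated by $\psi^2$, the $b_{i,j}$ and the $\pi^*c_j(W_i)$. This gives the last assertion.
\end{proof}

Call a class \emph{tautological} if it is obtained from the $K_i$, and from objects defined over $\fM$, by sums, products, duals, Chern classes, and pull-back and push-forward along smooth projective morphisms defined over $\fM$. Such formulas commute with base change. Every class on $\Y_1$ is tautological, since $B_i=\pi_!E_i$. So is every class on $\Y$: use $\Lambda=\pi_*R$ in the odd case and Step 1 in the even case. These arguments apply to any number of bundles $\A_i,B_i$ of any ranks.

From here to the end of Section~\ref{s:elim}, everything is also valid after the base change $\fM_1\to\fM$. We call this the \emph{pointed case} and omit it from the notation. We are in the \emph{split case} if we are in the pointed case or $\beta$ is odd. Then $C$ has a line bundle of degree one.

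\subsection{Flags of coherent sheaves}
Let $\F_N$ be the stack of curves with a flag of coherent sheaves $0=S_0\subset\dots\subset S_m$, such that $G_i=S_i/S_{i-1}$ is flat over the base, $N$-regular, of rank $r_i$ and of degree $d_{i-1}-d_i$. Torsion is allowed. In $K$-theory put $K_i=G_i^\vee$, $E_i=K_1+\dots+K_i$ and $W_i=\pi_!(E_i\otimes J)$.

Let $\F^\circ\subset\F_N$ be the open substack where the $G_i$ are locally free and $S_m$ is trivial on fibers. A subbundle of degree $-d_i$ of a trivial bundle is $N$-regular for $N\ge d_i$, and so are its quotients. Hence, for $N\ge\max d_i$, \emph{the stack $\M$ is the frame bundle of $\pi_*S_m$ over $\F^\circ$}.

Let $\Y_N$ be the stack, analogous to $\Y$, of bundles $\A_i',B_i'$ ($1\le i\le m$) with the ranks of $\A(G_i),B(G_i)$. On it define $K_i$ by $K_i^\vee\otimes\omega^{-N/2}=\pi^*B'_i-\A'_i$. Let
\[
\V_N=\bigoplus_{i\le j}\pi_*\mathcal Hom(\A'_j,\pi^*B'_i)
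\]
be the vector bundle of block triangular maps $\phi$, and let $\V_N^\circ$ be the open locus where the diagonal blocks are fiberwise injective. Taking cokernels identifies $\V_N^\circ$ with the space of splittings of the filtrations of $\A(S_m)$ and $B(S_m)$. Thus $\V_N^\circ\to\F_N$ is an affine bundle.

\begin{propos}\label{p:rho}
Fix a degree $g$. For $N\gg0$ there is a surjection $\rho\colon A^{\le g}(\F_N)\to A^{\le g}(\Y)$, compatible with products and with the pull-backs to $\M$. It sends a tautological class to the class given by the same formula, and it sends $\Rel(\xi)$ into $\Rel(\xi)$ for every tautological $\xi$.
\end{propos}
\begin{proof}
If $\Oc(-1)^a\to\Oc^{a+r}$ is not injective on $\Pro^1$, its image is $\Oc^x\oplus\Oc(-1)^y$ with $x+y<a$. It therefore sends some constant subspace of dimension $x+1$ into one of dimension $x$. Such maps have codimension at least
\[
2(x+1)(a+r-x)-(x+1)(a-x-1)-x(a+r-x)=a+1+r(x+2).
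\]
The ranks of the $\A_i'$ tend to infinity with $N$, so $A^{\le g}(\F_N)=A^{\le g}(\Y_N)$ for $N\gg0$.

On $\Y$, the class $K_i^\vee\otimes\omega^{-N/2}$ is a difference of two globally generated bundles. Resolving both, write it as $\pi^*(B_i^+-B_i^-)-(\A_i^+-\A_i^-)$. Let $\Y^\sharp\to\Y$ parametrize embeddings of subbundles $B_i^-\to B_i^+$ and $\A_i^-\to\A_i^+$. It is open in a vector bundle, and the codimension of its complement tends to infinity with $N$. So $A^{\le g}(\Y^\sharp)=A^{\le g}(\Y)$ for $N\gg0$. The cokernels define a morphism $\Y^\sharp\to\Y_N$ which pulls $K_i$ back to $K_i$. Let $\rho$ be the pull-back along it.

The last sentence of the statement follows by base change. The other assertions follow from it, because all classes on $\Y$ and on $\Y_N$ are tautological.
\end{proof}

\section{Generators and relations}

\begin{defi}
A \emph{test} $\tau$ consists of a smooth projective $P\to\fM$, indices $i\le j$, and a filtered sheaf $0=U_{i-1}\subset U_i\subset\dots\subset U_j=U$ on the curve over $P$, with flat graded pieces. A \emph{test map} is a nonzero filtered homomorphism from $U$ to the \emph{target} $S_j/S_{i-1}$. It is \emph{good} if it is injective on graded pieces. Put
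\[
\xi_\tau=\sum_{i\le a\le b\le j}\pi_!(K_a\otimes\mathrm{gr}_bU\otimes\omega).
\]
\end{defi}

We also write $P$ for its pull-back to $\F_N$. Let $Z_\tau\to P$ be the projective morphism parametrizing test maps up to scalars, and $Z^\circ_\tau$ the open locus of good maps. Let $I_\tau$ and $I_\tau^\partial$ be the images in $A^*(\F_N)$ of the Chow groups of $Z_\tau$ and of $Z_\tau\setminus Z_\tau^\circ$. The next result does not depend on the ranks or degrees of the $G_i$.

\begin{propos}\label{p:key}
We have $\Rel(\xi_\tau)\subset I_\tau\subset\Rel(\xi_\tau)+I_\tau^\partial$. Moreover $Z_\tau^\circ$ is smooth of dimension $\dim P-\rk\xi_\tau-1$.
\end{propos}
\begin{proof}
Choose an even $N'\ge N$ such that the $\mathrm{gr}_bU$ are $N'$-regular, and use the resolutions \eqref{e:res} for $N'$. Let $F$ be the target. Over $P$ consider the vector bundles of filtered homomorphisms
\[
H_0=\Hom(\A(U),\A(F))\oplus\Hom(B(U),B(F)),\qquad H_1=\Hom(\A(U),\pi^*B(F)).
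\]
Then $Z_\tau\subset\Pro(H_0)$ is the zero locus of the section $(x,y)\mapsto\phi_Fx-y\phi_U$ of $H_1\otimes\Oc(1)$. By \eqref{e:res}, $H_0-H_1=\sum_{a\le b}\pi_!((\mathrm{gr}_bU)^\vee\otimes G_a)$. By Serre duality, $(H_1-H_0)^\vee=\xi_\tau$.

Let $z\in A_*(Z_\tau)$ be the localized top Chern class of this section \cite[\S14.1]{Ful}, and $\zeta$ the hyperplane class of $\Pro(H_0)$. The push-forward of $\zeta^ez$ to $P$ is $c_{\rk\xi_\tau+1+e}(H_1-H_0)$. Hence the image of $A^*(\Pro(H_0))\cdot z$ in $A^*(\F_N)$ is exactly $\Rel(\xi_\tau)$. By excision, it remains to show that the section is transverse along $Z_\tau^\circ$ and that $A^*(\Pro(H_0))\to A^*(Z_\tau^\circ)$ is surjective.

We may check this after pulling back along the affine bundle $\V^\circ_{N'}\to\F_{N'}\supset\F_N$. There $\Pro(H_0)$ is pulled back from a projective bundle $\mathbb H$ over $\Y_{N'}\times_\fM P$, and the equation $\phi_Fx=y\phi_U$ is affine linear in $\phi\in\V_{N'}$. Let $\mathbb H^\circ$ be the open locus where $x$ is injective on graded pieces. On a geometric fiber $x$ is a constant matrix, so over $\mathbb H^\circ$ it has a filtered left inverse. Thus $\phi\mapsto\phi_Fx$ is surjective there. The solutions over $\mathbb H^\circ$ are therefore cut out transversally and form an affine bundle over $\mathbb H^\circ$. The good maps form an open subset of this affine bundle, which proves both claims.
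\end{proof}

For $0\le i<j\le m$ and $\nu\ge0$ put
\[
Q_{i,j,\nu}=-\pi_!\bigl((E_j-E_i)\otimes\omega^\nu\bigr).
\]
For $\nu\ge1$ put $P_\nu=\Pro(\pi_*\mathcal Hom(\omega^\nu,J))$. We use the following tests.
\[
\begin{array}{c|c|c|c|c}
&P&U&\text{target}&\xi_\tau\\ \hline
\mathrm{T}_1(i,q)&\Sym^q&\omega^{-1}|_D&G_i&K_i^{[q]}\\
\mathrm{T}_2(j)&C\ni x&\omega^{-1}(-x)&S_j&\pi_!E_j(-x)\\
\mathrm{T}_3(j)&\fM&\omega^{-1}&S_j&\pi_!E_j\\
\mathrm{T}_4(j)&\fM&J\otimes\omega^{-1}&S_j&W_j\\
\mathrm{T}_5(j,i,\nu)&P_\nu&J\otimes\omega^{-1}&S_j&W_j+Q_{i,j,\nu}\otimes\Oc(-1)
\end{array}
\]
In the first four rows the filtration of $U$ jumps only at the top index. In the last row $1\le i<j$, and the filtration jumps at $i$ and $j$, with $U_i$ the universal subsheaf $\omega^{\nu-1}\otimes\Oc_{P_\nu}(-1)$. In the pointed case we take $x=\sigma$ in $\mathrm T_2$, with no parameter.

\begin{propos}\label{p:kernel}
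The kernel of $A^*(\F_N)\to A^*(\F^\circ)$ is the sum of the ideals $\Rel(\xi_\tau)$ for these tests. In the split case, $\mathrm T_1$ and $\mathrm T_2$ suffice.
\end{propos}
\begin{proof}
No point of $\F^\circ$ admits a test map, since on geometric fibers $U$ is either torsion or a sum of positive line bundles. Consider a field-valued point outside $\F^\circ$. If some $G_i$ has torsion, there is a $\mathrm T_1$-map. Otherwise $S_m$ has degree zero and is not trivial, so geometrically it has a positive summand. Since $\Hom$ commutes with field extension, there is a $\mathrm T_4$-map, and also a $\mathrm T_2$-map if $C$ has a rational point. By Lemma~\ref{l:env}, the kernel is $\sum I_\tau$.

Order the tests as follows: first $\mathrm T_1$ by increasing $q$, then $\mathrm T_2$ and then $\mathrm T_3$ by increasing $j$, and last $\mathrm T_4$ and $\mathrm T_5$ together, lexicographically in $(j,i,\nu)$, with $\mathrm T_4(j)$ counted as $(j,j,0)$. We claim that a test map over a field $L$ which is not good yields a test map over $L$ for an earlier test. The result then follows by well-founded induction from Lemma~\ref{l:env} and Proposition~\ref{p:key}.

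For $\mathrm T_1$, the image is $\Oc_{D'}\subset G_i$ with $0<\deg D'<q$. For the other tests we may assume that all $G_i$ are locally free. A $\mathrm T_2$- or $\mathrm T_3$-map which is not good then lands in $S_{j-1}$.

Let $\varphi$ be a $\mathrm T_4$- or $\mathrm T_5$-map. If $C(L)\ne\emptyset$, then $U\cong\Oc(1)^2$ and we get a $\mathrm T_2$-map. So assume $C(L)=\emptyset$; all line bundles are then powers of $\omega$. If $\varphi$ is not injective, its image is a positive line bundle and we get a $\mathrm T_3$-map. If $\varphi$ is injective, the saturated subsheaves $\varphi^{-1}(S_a)$ form a filtration of $U$ for which $\varphi$ is good. It jumps at indices $i'\le j'$ with $i'\le i$ and $j'\le j$. If $i'=j'$, we have a $\mathrm T_4(j')$-map. Otherwise $\varphi^{-1}(S_{i'})$ has even degree at most $1$, so it is $\omega^{\nu'-1}$ with $\nu'\ge1$, and we have a $\mathrm T_5(j',i',\nu')$-map. Finally, if $(j',i')=(j,i)$ and the original map was not good, then $i<j$ and $\varphi^{-1}(S_i)$ strictly contains $U_i$. Hence $\nu'<\nu$.
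\end{proof}

\begin{theorem}\label{t:raw}
The map $A^*(\Y)\to A^*(\M)$ is surjective. Its kernel is the sum of the ideals $\Rel(K_i^{[q]})$ and, outside the split case, of the ideals $\Rel(W_j+Q_{i,j,\nu}\otimes\Oc(-1))$ for $1\le i<j\le m$ and $\nu\ge1$.
\end{theorem}
\begin{proof}
The map $A^*(\F_N)\to A^*(\M)$ is surjective. Its kernel is generated by the ideals of Proposition~\ref{p:kernel} and the Chern classes of $\pi_!S_m$. Apply $\rho$ in each degree. On $\Y$ the class $\pi_!E_m^\vee$ is trivial, and the classes $\xi_\tau$ for $\mathrm T_2,\mathrm T_3,\mathrm T_4$ are vector bundles. These therefore contribute nothing, and the kernel lies in the stated sum.

Conversely, $K_i^{[q]}$ is a vector bundle over $\M$. The generators of the remaining ideals are tautological, so they are images under $\rho$ of classes that vanish on $\M$.
\end{proof}

\section{Eliminating redundant relations}\label{s:elim}

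Fix $i$, write $K=K_i$ and $r=r_i$, and work on $\F_N$. Put
\[
I_q=\sum_{q'\le q}\Rel(K^{[q']})=\sum_{q'\le q}I_{\mathrm T_1(i,q')}.
\]
The two sums agree by the induction in the proof of Proposition~\ref{p:kernel}. Let $\D\subset A^*(\Sym^q)$ be the sum of the images of the push-forwards along the addition maps
\[
\mu_a\colon\Sym^a\times\Sym^{q-a}\to\Sym^q\qquad(0<a<q).
\]
It is an ideal. In the next two statements, \emph{$q\ge3$, or $q=2$ and we are in the split case}.

\begin{lemma}\label{l:D}
\begin{enumerate}
\item If $\gamma\in\D$ and $l>qr$, then $\int_{\Sym^q}\gamma\,c_l(K^{[q]})\in I_{q-1}$.
\item If $q$ is a power of a prime $p$, then $p\in\D$. Otherwise $1\in\D$.
\item $A^*(\Sym^q)=A^*(\F_N)+\D$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Pull the test $\mathrm T_1(i,q)$ back along $\mu_a$. The image of a test map then contains $\Oc_x$ for a closed point $x$ of degree less than $q$. Apply Proposition~\ref{p:key} and Lemma~\ref{l:env}.

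(2) The map $\mu_a$ is finite and flat of degree $\binom qa$. The greatest common divisor of these numbers is $p$ or $1$ respectively.

(3) In the split case $\Sym^q$ is a projective bundle. The push-forward under $\mu_1$ of a divisor class of degree one on $C$ is $h$ plus a class from the base, which gives the claim.

Outside the split case we may assume by (2) that $q$ is a power of $p$. If $p$ is odd, apply the pointed case to $\pi^*\gamma$ in the identity $2\gamma=-\pi_*(\psi\,\pi^*\gamma)$. This gives $2\gamma\in A^*(\F_N)+\D$, while $p\gamma\in\D$. If $p=2$, then $q\ge4$ and $\Sym^q=\Pro(\pi_*\omega^{-q/2})$. Since $A^1(\fM)=0$, the push-forward under $\mu_2$ of the hyperplane class of $\Sym^2$ is $(q-1)h$. As $2\in\D$, we get $h\in\D$.
\end{proof}

\begin{theorem}\label{t:elim}
Put $\theta_l=\int_{\Sym^q}c_l(K^{[q]})$.
\begin{enumerate}
\item $I_q=I_{q-1}+(\theta_l: l>qr)$, and $I_q=I_{q-1}$ if $q$ is not a prime power.
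\item If $l>qr$ and $q\nmid l$, then $\theta_l\in I_{q-1}+(\theta_{l'}:qr<l'<l)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) follows from Lemma~\ref{l:D}. For (2), choose $r'\ge r$ with $qr'<l<q(r'+1)$. Let $\F'$ be the stack of $N$-regular sheaves of rank $r'$ and degree $\deg G_i$, that is, the stack $\F_N$ for flags of length one. Mark the corresponding objects on $\F'$ with a prime.

By Proposition~\ref{p:key}, the space of good $\mathrm T_1$-maps of length $q$ has dimension $\dim\F'+q-1-qr'$. The group $\Oc_D^\times/\mathbb G_m$, of dimension $q-1$, acts freely on the good maps with given $D$ and target. So the image of this space has codimension at least $qr'$ in $\F'$. Now $\theta'_l$ is pushed forward from the space of all test maps, and has codimension $l-q<qr'$. In a cycle representing it, the components that meet the good locus therefore push forward to zero. Hence $\theta'_l\in I'_{q-1}$.

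Pull back along the morphism $\F_N\to\F'$ given by $G_i\oplus\Oc^{r'-r}$. Each $\Oc^{[q']}$ is a vector bundle, so by the Whitney formula $I'_{q-1}$ pulls back into $I_{q-1}$. The class $\theta_l'$ pulls back to
\[
\theta_l+\sum_{a=1}^{q(r'-r)}\int_{\Sym^q}c_a\bigl((\Oc^{[q]})^{\oplus(r'-r)}\bigr)\,c_{l-a}(K^{[q]}).
\]
Here $l-a>qr$. By Lemma~\ref{l:D}, the $a$-th term is a multiple of $\theta_{l-a}$ modulo $I_{q-1}$.
\end{proof}

We now transfer these results to $\Y$. For all $\beta$, and $q,e\ge1$, define
\begin{equation}\label{e:theta}
\Theta_{i,q}(u)=\int_{\Sym^q}c_u(K_i^{[q]}),\qquad\alpha_{i,q,e}=[u^{-qe}]\Theta_{i,q}.
\end{equation}
Let $I_{i,q}\subset A^*(\Y)$ be generated by $\Rel(K_i)$, by the $\alpha_{i,q',e}$ for prime powers $q'\le q$ and all $e$, and, outside the split case and for $q\ge2$, by $\Rel(K_i^{[2]})$. By Theorem~\ref{t:elim}, $\rho$ sends $I_q$ into $I_{i,q}$. So the ideals $I_{i,q}$ may replace the $\Rel(K_i^{[q]})$ in Theorem~\ref{t:raw}. Theorem~\ref{t:elim}(2) holds on $\Y$ with $I_{i,q-1}$ in place of $I_{q-1}$. So does Lemma~\ref{l:D}(1), for $\gamma$ a sum of push-forwards of tautological classes, which is the only case we use. Outside the split case we also have
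\begin{equation}\label{e:twist}
\Rel\bigl((K_i\otimes\omega^\nu)^{[2]}\bigr)\subset I_{i,2}\qquad(\nu\in\Z).
\end{equation}
Indeed, over a field $\omega^{\nu-1}|_D\cong\omega^{-1}|_D$. So \eqref{e:twist} holds on $\F_N$ by Proposition~\ref{p:key} and Lemma~\ref{l:env}, and we apply $\rho$.

\section{Relations for pointed maps and for odd classes}

In the pointed case put $\chi_i(u)=c_u(\sigma^*K_i)=b_if_{i-1}/(b_{i-1}f_i)$. We have $\Sym^q=\Pro(\pi_*\Oc(q\sigma))$, with relation $\prod_{j=0}^q(h-j\psi)=0$, and
\[
K_i^{[q]}=\pi_!K_i-\pi_!\bigl(K_i(-q\sigma)\bigr)\otimes\Oc(-1).
\]
Filtering by the order of vanishing along $\sigma$ gives
\begin{equation}\label{e:pointed}
c_u(K_i^{[q]})=\frac{f_i(u)\,f_{i-1}(u-h)}{f_{i-1}(u)\,f_i(u-h)}\;\chi_i(u)\prod_{\mu=1}^{q-1}\chi_i(u-h+\mu\psi).
\end{equation}
Thus $\Theta_{i,q}$ is the coefficient of $h^q$ in the remainder of \eqref{e:pointed} modulo $\prod_{j=0}^q(h-j\psi)$.

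\begin{theorem}\label{t:pointed}
For every $\beta$,
\[
A^*(\M_{0,1}(X,\beta))=\frac{A^*(X)[\psi,f_{i,j}]}{(\alpha_{i,q,e}\ :\ 1\le i\le m,\ q\text{ is $1$ or a prime power},\ qe\le\delta_i)},
\]
where $\chi_i(u)=c_u((S_i/S_{i-1})^\vee)\in A^*(X)[u]$. Setting $\psi=0$ gives the Chow ring of $\mathrm{Mor}_\beta(\Pro^1,X)$.
\end{theorem}
\begin{proof}
Let $I_{i,0}\subset R$ be generated by the polar coefficients of $\chi_i$. We have $b_i=f_i\chi_1\cdots\chi_i$ and $\chi_1\cdots\chi_m=u^n$. So the usual presentation of $A^*(X)$ gives $R/\sum_iI_{i,0}=A^*(X)[\psi,f_{i,j}]$.

The divisor $\sigma+\Sym^{q-1}\subset\Sym^q$ has class $h-q\psi$. For $q=1$ this gives $I_{i,1}=I_{i,0}+(\alpha_{i,1,e})_{e\ge1}$. For every $q\ge1$ and $j\ge0$, the series $\int(h-q\psi)h^jc_u(K_i^{[q]})$ is a polynomial modulo $I_{i,q-1}$. This is Lemma~\ref{l:D}(1) for $q\ge2$, and for $q=1$ the series is $\psi^j\chi_i$.

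By \eqref{e:pointed}, $f_{i-1}(u)f_i(u-h)\,c_u(K_i^{[q]})$ is a polynomial modulo $I_{i,0}$. Integrating, we find that
\[
f_{i-1}(u)\,f_i(u-q\psi)\,\Theta_{i,q}(u)
\]
is a polynomial modulo $I_{i,q-1}$. By (R), only the first $\delta_i$ polar coefficients of $\Theta_{i,q}$ are needed. Theorems~\ref{t:raw} and~\ref{t:elim} now give the presentation. Finally, $\mathrm{Mor}_\beta(\Pro^1,X)$ is an affine bundle over the $\mathbb G_m$-torsor of $\sigma^*\omega$.
\end{proof}

Let $I\subset\Lambda$ and $I^{\rm pt}\subset R$ be the kernels in the unpointed and pointed cases. By Theorem~\ref{t:pointed} and the projection formula,
\begin{equation}\label{e:push}
\pi_*I^{\rm pt}\subset\sum_i\Rel(K_i)+(\alpha_{i,q,e}: q\text{ a prime power},\ qe\le\delta_i)\subset I .
\end{equation}

\begin{theorem}\label{t:odd}
If $\beta$ is odd, $I$ has the generators listed in part {\rm(1)} of the Main Theorem.
\end{theorem}
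\begin{proof}
For $x\in I$ we have $x=\pi_*(h\,\pi^*x)\in\pi_*I^{\rm pt}$. So both inclusions in \eqref{e:push} are equalities. The ideal $\Rel(K_i)$ is generated by the polar coefficients of $\pi_*\kappa_i$ and $\pi_*(h\kappa_i)$. The denominator of $\kappa_i$ has degree $\delta_i+s_{i-1}$, so (R) gives the stated range of $e$.

It remains to evaluate the integrals. Since $\Lambda$ is a polynomial ring, we may localize with respect to a maximal torus of $\GL(V)$ \cite{EGL}. At the fixed points $x_1,x_2\in C$, the class $h$ restricts to $l_1,l_2$, and $\omega$ has weights $t,-t$. This gives $\pi_*(h\kappa_i)=\Theta_i'$. At the fixed divisor $D=jx_1+(q-j)x_2$, the tangent space $H^0(\Oc_D(D))$ has Euler class $(-1)^jj!(q-j)!\,t^q$. The restriction of $c_u(K_i^{[q]})$ to this point is
\[
\prod_{\mu=0}^{j-1}\kappa_i(u+\mu t,l_1)\prod_{\mu=0}^{q-j-1}\kappa_i(u-\mu t,l_2).
\]
Summing over $j$ identifies \eqref{e:theta} with the function in the Main Theorem.
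\end{proof}

\section{Relations for even classes}

\begin{theorem}\label{t:even}
Let $\beta$ be even, and let $\Lambda$ be as in Proposition~\ref{p:even}. Then $A^*(\M_0(X,\beta))=\Lambda/I$, where $I$ is generated by:
\begin{enumerate}
\item[(a)] $\Rel(K_i)$ and $\Rel(K_i^{[2]})$, for $1\le i\le m$;
\item[(b)] $\alpha_{i,q,e}$, for $1\le i\le m$ and prime powers $q\ge3$, with $qe\le\delta_i$ if $q$ is odd and $qe\le\delta_i+s_{i-1}+s_i$ if $q$ is even;
\item[(c)] for $1\le i<j\le m$, the ideals $\Rel(W_j+Q_{i,j,\nu}\otimes\Oc_{P_\nu}(-1))$ with $1\le\nu\le d_j/2$, and the polar coefficients of $c_u(Q_{i,j,\nu})$ with $\nu=d_j/2+1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $I'$ be the ideal so generated. Over $\M$ we have $(S_j/S_i)^\vee\subset S_j^\vee$, and the summands of $S_j^\vee$ have degree at most $d_j$. So $Q_{i,j,d_j/2+1}$ is a vector bundle over $\M$. With Theorem~\ref{t:raw}, this gives $I'\subset I$.

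Put $\bar\Lambda=\Lambda/I'$. Let $\eta$ be the hyperplane class of $\Sym^2=\Pro(\fg)$, so that $\bar\Lambda[\eta]:=A^*(\Sym^2)/I'$ is free over $\bar\Lambda$. On $\Sym^2$ we have
\[
\bigl((E_j-E_i)\otimes\omega^\nu\bigr)^{[2]}=Q_{i,j,\nu+1}\otimes\Oc(-1)-Q_{i,j,\nu}.
\]
By \eqref{e:twist}, it follows that
\begin{equation}\label{e:step}
c_u(Q_{i,j,\nu+1})\in c_{u+\eta}(Q_{i,j,\nu})\cdot\bar\Lambda[\eta][u].
\end{equation}
So for $i\ge1$ and all $\nu>d_j/2$, the series $c_u(Q_{i,j,\nu})$ is a polynomial over $\bar\Lambda$. Since $W_j$ is a vector bundle, all the ideals $\Rel(W_j+Q_{i,j,\nu}\otimes\Oc(-1))$ lie in $I'$.

It remains to prove $I_{i,q}\subset I'$. We use induction on $q$, the cases $q\le2$ being (a). Let $q\ge3$ be a power of $p$, and let $\alpha=\alpha_{i,q,e}$. If $p$ is odd, then $p\alpha\in I_{i,q-1}$ by Lemma~\ref{l:D}, and $2\alpha=-\pi_*(\psi\,\pi^*\alpha)\in I'$ by \eqref{e:push}. Hence $\alpha\in I'$.

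If $p=2$, write $q=2\nu$. Then $K_i^{[q]}=Q_{i-1,i,\nu}\otimes\Oc(-1)-Q_{i-1,i,0}$, and $c_u(Q_{i-1,i,0})=b_{i-1}/b_i$. By \eqref{e:step}, the series $b_{i-1}(u)\,b_i(u-h+\nu\eta)\,c_u(K_i^{[q]})$ is a polynomial modulo $I'$. We saw in the proof of Lemma~\ref{l:D} that $h\in\D$. So
\[
b_{i-1}(u)\,b_i(u+\nu\eta)\,\Theta_{i,q}(u)\in\bar\Lambda[\eta][u].
\]
The first $\delta_i+s_{i-1}+s_i$ polar coefficients of $\Theta_{i,q}$ vanish in $\bar\Lambda$, by (b) and Theorem~\ref{t:elim}(2). By (R), all of them vanish.
\end{proof}

The list is finite: (R) bounds the Chern classes needed in each ideal $\Rel$, and $R$ is a finite $\Lambda$-module. Each relation is also an explicit element of $R\times\bar R$. Those coming from $\Rel(K_i)$ are $(\partial(g\,c_l(K_i)),0)$. For odd $q$, the first coordinate of $\alpha_{i,q,e}$ is given by \eqref{e:pointed}. The second is zero by Lemma~\ref{l:env}, since a conic with a divisor of odd degree has a rational point. The other relations are polynomials in the Chern classes of $\fg$, $B_i$ and $W_i$, computed from
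\[
\pi_!E_i=B_i,\qquad\pi_!(E_i\otimes\omega)=W_i-B_i,\qquad\omega^{\nu+1}=(\fg-1)\,\omega^\nu-\omega^{\nu-1}.
\]

\section{Examples}\label{s:ex}

\subsection{Projective space}
Let $X=\Pro^r$, and let $d$ be odd. The relations with $i=1$ do not involve $r$, and those with $i=2$ have degree at least $r$. The stack $\M$ is open in a vector bundle over $B\GL_2$, with complement of codimension $r$ \cite[\S2]{CF23}. Letting $r$ grow, we see that the relations with $i=1$ reduce $\Lambda$ to $\Z[c_1,c_2]$.

Over this ring $c_u(K_1^{[q]})$ is a monic polynomial of degree $q$, and its product with $c_u(K_2^{[q]})$ is a polynomial. By Lemma~\ref{l:D} and (R), only $e=1$ is needed for $i=2$. We are left with two relations of degrees $r$ and $r+1$, and one relation of degree $qr$ for each prime power $q\le d$. This is the form of the main theorem of \cite{CF23}.

\subsection{Grassmannians}
Let $X$ be the Grassmannian of $s$-planes in $k^n$, and $\beta=(d)$. For even $d$, item (c) of Theorem~\ref{t:even} says only that the Chern classes of the push-forward of the quotient bundle vanish above $d+n-s$. For odd $d$ we have $\kappa_1=b_1(u)/a_1(u-h)$, $\kappa_2=u^n/\kappa_1$ and $\delta_1=\delta_2=d$.

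\begin{propos}
Let $2s<n$ and let $d$ be odd. For every prime power $q\le d$, the relation $\alpha_{1,q,1}$ is not in the ideal generated by the other relations of the Main Theorem.
\end{propos}
\begin{proof}
Let $q$ be a power of $p$. Define a graded map $\Lambda\to R\to\FF_p[z]$ by $\psi=0$, $f_1=u^{d-q}(u+z)^q$ and $b_1=u^sf_1$. Then $\chi_i=u^{r_i}$, and \eqref{e:pointed} depends on $z$ only through a factor $(1-h^q/(u+z)^q)^{\mp1}$.

For $q'<q$ we have $h^q=0$ on $\Sym^{q'}$, so $\Theta_{i,q'}$ is a constant multiple of $u^{q'(r_i-1)}$. Hence $\Rel(K_i)$ and all $\alpha_{i,q',e}$ with $q'<q$ map to zero. The polar part of $\Theta_{1,q}$ is that of $u^{qs}/(u^q+z^q)$, so $\alpha_{1,q,1}$ maps to $\pm z^{qs}\neq0$. Every remaining relation has degree greater than $qs$.
\end{proof}

\subsection{Complete flags}
Let $m=n$ and $x_i=c_1((S_i/S_{i-1})^\vee)$. Put $[v]_a=\prod_{\mu=1}^a(v+\mu\psi)$ for $a\ge0$, and $[v]_a=\prod_{\mu=a+1}^0(v+\mu\psi)^{-1}$ for $a<0$.

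\begin{propos}
The ring $A^*(\M_{0,1}(X,\beta))$ is the quotient of $A^*(X)[\psi]$ by the polar coefficients of the $n$ series $\prod_{j\le i}[u+x_j]_{d_j-d_{j-1}}$, for $1\le i\le n$.
\end{propos}
\begin{proof}
In the pointed case, consider the open substack of $\F_N$ where all $G_i$ are line bundles. There $K_i$ is the tensor product of $\Oc((d_i-d_{i-1})\sigma)$ with a line bundle from the base. So the Chow ring, being tautological, is generated by $\psi$ and the classes $x_i=c_1(\sigma^*K_i)$. They are independent, as one sees on split flags. In Proposition~\ref{p:kernel} only $\mathrm T_2$ contributes, and $c_u(\pi_!E_i(-\sigma))$ is the $i$-th series of the statement. Over $\F^\circ$ we have $\pi_*S_n=\sigma^*S_n$, so passing to the frame bundle imposes the relations of $A^*(X)$.
\end{proof}

For instance, take $n=3$ and $\beta=(2,1)$, and put $y=x_1+\psi$ and $z=x_2-y$. The ring is
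\[
\Z[y,z,\psi]/(3y,\ \psi^2,\ y^3,\ z^2-z\psi).
\]

\end{document}
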